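\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\SC}{\operatorname{SC}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\wv}{\mathbf{w}}
\newcommand{\pv}{\mathbf{p}}
\newcommand{\yv}{\mathbf{y}}
\newcommand{\copeland}{\textsc{Copeland}}
\newcommand{\stable}{\textsc{StableLottery}}
\renewcommand{\succeq}{\succcurlyeq}

\title{Metric Distortion of Randomized Social Welfare Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A social welfare function turns ordinal preferences into a ranking of all
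candidates. In the position-weighted metric model of Kizilkaya, Aggarwal and
Micha, a voter pays a weighted sum of her distances to the ranked candidates,
with weights that are personal and non-increasing along the ranking. They show
that when the weights are known, the optimal deterministic distortion is~$3$.

We give a randomized social welfare function with distortion at most $2.15$ for
every monotone weight profile. No randomized rule can do better than $2.1126$,
so our bound is within $0.04$ of optimal. The rule fills each position by
drawing from a stable lottery over the remaining candidates. Its analysis
combines an exchange lemma for rankings with a strengthened single-winner
guarantee, and requires no computer verification.

We also sharpen three other bounds in this model. Weighted Recursive \copeland{}
has distortion exactly~$5$, as was conjectured. Weighted recursion of any rule
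with distortion $\beta$ has distortion at most $\beta+2$, down from $3\beta$.
Finally, for identical unknown weights with normalized range $r$, the optimal
deterministic distortion is exactly $(4-r)/(4-3r)$.
\end{abstract}

\section{Introduction}

Voting rules usually see how voters order the candidates, but not how strongly
they feel about them. The \emph{metric distortion} framework \citep{ABEPS18}
measures what this costs. Voters and candidates lie in a hidden metric space,
voters prefer closer candidates, and a rule is judged by the worst-case ratio
between the total distance to its choice and the total distance to the best
choice.

For a single winner, the best deterministic distortion is~$3$
\citep{GHS20,KK22}, and randomization is known to help considerably. The best
randomized distortion lies between $2.1126$ \citep{CR22} and $2.1248$
\citep{Cai26}.

A shortlist or a page of recommendations calls for a whole ranking, and voters
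differ in how far down that ranking they look. \citet{KAM26} model this by
giving each voter $v$ weights $w_{v1}\ge\dots\ge w_{vm}\ge0$ on the $m$
positions. Their main theorem states that, when the weights are known,
recursively applying \textsc{FractionalVeto} gives distortion~$3$. This is
optimal for deterministic rules, and they leave randomized rules open.

The randomized single-winner bounds do not transfer directly. By the time
position $j$ is filled, the candidate that an optimal ranking puts there may
have been used, and a single-winner guarantee only compares against candidates
that remain. To our knowledge, no bound below $3$ was known for general
monotone weights.

\paragraph{Contributions.}
Table~\ref{tab:results} compares our bounds with the previous ones.

\emph{1) Known Weights.}
Our main result (Theorem~\ref{thm:main}) is a randomized rule with distortion at
most $2.15$. It closes more than $95\%$ of the gap between $3$ and the lower
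bound of $2.1126$. The proof has two parts. First, we assign to each position a
\emph{stand-in}, an available candidate that replaces the optimal one. We cap
each voter's cost at the larger of her distances to these two candidates, and
show that the total capped cost of \emph{every} ranking is at most the optimal
cost (Lemma~\ref{lem:exchange}). Second, we show that the expected cost of a
suitable stable lottery is at most $0.575$ times the cost of the optimal
candidate for that position, plus $1.575$ times the lottery's own expected
capped cost (Lemma~\ref{lem:round}).

Capped costs also prove the conjecture of \citet{KAM26} that Weighted Recursive
\copeland{} has distortion~$5$ (Theorem~\ref{thm:copeland}). In addition, we
show that weighted recursion adds at most $2$ to the distortion of an arbitrary
rule (Theorem~\ref{thm:generic}).

\emph{2) Identical Weights.}
When voters share one unknown weight vector, we determine the optimal
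deterministic distortion for every value of its normalized range
(Theorem~\ref{thm:identical}). It was previously known only at the two extremes.

We do not determine the optimal randomized distortion, which is open even for a
single winner. Our bound is also about $0.025$ above the best single-winner
bound.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Weights & Recursive rule & \citet{KAM26} & This paper\\
\midrule
Known & Best rule & $3$ (deterministic) & $\le2.15$ (randomized)\\
Known & Weighted \copeland & between $5$ and $7$ & $5$\\
Known & Weighted $f$ & $\le3\beta$ & $\le\beta+2$\\
Identical & \textsc{PluralityVeto} & $\le1+2r$ & $(4-r)/(4-3r)$ (optimal)\\
\bottomrule
\end{tabular}
\caption{Previous and new distortion bounds. The rule $f$ has single-winner
distortion $\beta$, and $r=1-w_m/w_1$ is the normalized range of the shared
weight vector.}
\label{tab:results}
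\end{table}

\paragraph{Related Work.}
The position-weighted objective is due to \citet{BPQ19}, who studied it with
normalized utilities. \citet{GHK18} showed that recursion preserves metric
distortion for committees, where all voters put equal weight on the same first
$k$ positions. The closest work to ours is \citet{KAM26}. We use their model,
their weighted recursion, and their idea of treating a removed candidate as a
reference point. Our exchange lemma strengthens their bound on the total
distance from voters to their top remaining choices.

For a single winner, \citet{CRWW24} first went below $3$, using the biased
metrics of \citet{CR22}. \citet{Frank26} and \citet{Ye26} reached $5/2$.
\citet{Shah26} and \citet{Cai26} then used stable lotteries to reach about
$2.136$ and $2.1248$, respectively. These lotteries originate in committee
selection \citep{CJMW20}, and the version with an activation function is due to
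\citet{CLRVW25}.

Our analysis of a single position owes much to \citet{Shah26} and
\citet{Cai26}. In particular, Lemma~\ref{lem:offset} follows Shah's method of
bounding the loss at each distance level by a difference of potentials and then
telescoping. What we add there is an explicit activation function that can be
checked by hand, and a sharper conclusion that keeps track of the top of each
ballot. This sharper conclusion is what allows the guarantee to survive
recursion.

\section{Preliminaries}

We write $z^+=\max\{z,0\}$, and $\Delta_A$ for the set of lotteries over a
finite set $A$. For $\pv\in\Delta_A$ and $J\subseteq A$, let
$p_J=\sum_{a\in J}p_a$.

\paragraph{Elections.}
An election consists of a finite set $V$ of voters, a set $C$ of $m$
candidates, and a strict order $\succ_v$ on $C$ for each voter $v$. We write
$a\succeq_v b$ if $a\succ_v b$ or $a=b$. A \emph{social choice function} returns
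a candidate, and a \emph{social welfare function} returns a ranking
$\sigma=(c_1,\dots,c_m)$ of $C$. Either may be randomized. Given $\sigma$, let
$A_j=C\setminus\{c_1,\dots,c_{j-1}\}$ be the set of candidates \emph{available}
at position $j$, and let $\tp_j(v)$ be the favorite of $v$ in $A_j$.

\paragraph{Metric Distortion.}
A pseudometric $d$ on $V\cup C$ is \emph{consistent} with the election if
$a\succeq_v b$ implies $d(v,a)\le d(v,b)$. Let $\SC(c)=\sum_v d(v,c)$. A social
choice function has distortion at most $\beta$ if its winner $c$ satisfies
$\E[\SC(c)]\le\beta\min_a\SC(a)$ for all elections and all consistent $d$.

\paragraph{The Model.}
A \emph{monotone weight profile} $\wv$ gives each voter weights
$w_{v1}\ge\dots\ge w_{vm}\ge0$. The cost of candidate $c$ in position $j$ and
the cost of a ranking are
\[
\SC_j(c)=\sum_{v\in V}w_{vj}\,d(v,c)
\qquad\text{and}\qquad
\SC(\sigma)=\sum_{j=1}^m\SC_j(c_j).
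\]

\begin{definition}
A social welfare function has \emph{distortion at most $\beta$} if its output
$\sigma$ satisfies $\E[\SC(\sigma)]\le\beta\,\SC(\sigma^*)$ for every election,
every admissible weight profile, every consistent $d$, and every ranking
$\sigma^*$.
\end{definition}

Under \emph{known weights}, all monotone profiles are admissible and the rule
receives $\wv$. Under \emph{identical weights}, all voters have the same weight
vector and the rule does not see it. The rule never sees $d$.

\paragraph{Single-Winner Review.}
An \emph{offset vector} on $A\subseteq C$ is a vector
$\yv\in\mathbb{R}_{\ge0}^A$ with at least one zero entry. For a voter $v$ and a
candidate $c\in A$, define
\[
\lo_v(c)=\min_{a:\,c\succeq_v a}y_a,\qquad
\hi_v(c)=\max_{a:\,a\succeq_v c}y_a,\qquad
\inv_v=\max_{a\succeq_v a'}\,(y_a-y_{a'}),
\]
where $a$ and $a'$ range over $A$. Then
\begin{equation}\label{eq:lohi}
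\lo_v(c)\le y_c\le\hi_v(c)\le\lo_v(c)+\inv_v .
\end{equation}
The following known fact is needed only for Theorem~\ref{thm:generic}.

\begin{lemma}[\citealp{CR22,CRWW24}]\label{lem:biased}
If a social choice function with distortion at most $\beta$ draws its winner
from the lottery $\pv$, then every offset vector satisfies
$\sum_v\E_{c\sim\pv}[\lo_v(c)]\le\frac{\beta-1}{2}\sum_v\inv_v$.
\end{lemma}

Next we recall stable lotteries. Fix voter masses $w_v\ge0$ and a continuous
non-decreasing function $g:[0,1]\to\mathbb{R}$, shifted so that
$\int_0^1g=0$. Given $\pv\in\Delta_A$, the \emph{rank line} of $v$ divides
$[0,1]$ into intervals, one of length $p_a$ for each $a\in A$, ordered from her
worst candidate to her best. The interval of $a$ starts at
$L_v(a)=\sum_{c:\,a\succ_v c}p_c$. The \emph{score} of $a$ is
\[
G_a(\pv)=\sum_{v\in V}w_v\int_0^1 g\bigl(L_v(a)+t\,p_a\bigr)\,dt .
\]
Thus $p_aG_a(\pv)$ is the weighted sum, over voters, of the integral of $g$ over
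the interval of $a$. In particular,
\begin{equation}\label{eq:zero}
\sum_{a\in A}p_aG_a(\pv)=0 .
\end{equation}
The lottery $\pv$ is \emph{$g$-stable} if $G_a(\pv)\le0$ for all $a\in A$.
Existence is known \citep{CLRVW25,Cai26}; we include the short argument.

\begin{lemma}\label{lem:exist}
A $g$-stable lottery always exists.
\end{lemma}

\begin{proof}
Let $Z(\pv)=\sum_aG_a(\pv)^+$. The map
$p_a\mapsto(p_a+G_a(\pv)^+)/(1+Z(\pv))$ is a continuous map of $\Delta_A$ to
itself, so it has a fixed point by Brouwer's theorem. At that point,
$p_aZ(\pv)=G_a(\pv)^+$ for all $a$. If $Z(\pv)>0$, then every candidate in the
support has positive score, contradicting~\eqref{eq:zero}. Hence $Z(\pv)=0$.
\end{proof}

\section{Known Weights}

All rules in this section fill the positions from left to right. At position
$j$, they run a single-winner rule on $A_j$ in which voter $v$ has mass
$w_{vj}$. If all these masses are zero, the remaining candidates are appended
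arbitrarily; our inequalities for such positions read $0\le0$.

Throughout, fix an election, a consistent $d$, a monotone profile $\wv$, and an
optimal ranking $\sigma^*=(c_1^*,\dots,c_m^*)$.

\citet{KAM26} obtain distortion $3$ by proving, for every $x\in C$, that
\[
\SC_j(c_j)\le2\,\SC_j(x)+\sum_{v\in V}w_{vj}\,d(v,\tp_j(v)).
\]
Randomization cannot improve the coefficient $2$ in this inequality. Put $n$
voters of unit mass on the leaves of a star with unit edges, one available
candidate on each leaf, and the removed candidate $x$ at the center. Every
lottery costs $2(n-1)$, while $\SC_j(x)=n$ and the last sum is zero. We
therefore replace the last sum by a larger quantity whose total is still at most
the optimal cost.

\subsection{Stand-ins and Capped Costs}

Let $\sigma=(c_1,\dots,c_m)$ be any ranking. We transform $\sigma^*$ into
$\sigma$ by swaps. Set $\pi^1=\sigma^*$, and obtain $\pi^{j+1}$ from $\pi^j$ by
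swapping $c_j$ with the candidate in position $j$. Then $\pi^j$ begins with
$c_1,\dots,c_{j-1}$. The \emph{stand-in} for position $j$ is
\[
b_j:=\pi^j_j .
\]
It belongs to $A_j$, and it is determined by $\sigma^*$ and $c_1,\dots,c_{j-1}$.
Define the \emph{cap} of voter $v$ and the \emph{capped cost} of candidate $c$
at position $j$ by
\[
S_{vj}:=\max\{d(v,c_j^*),\,d(v,b_j)\},\qquad
T_j(c):=\sum_{v\in V}w_{vj}\min\{d(v,c),\,S_{vj}\}.
\]

\begin{lemma}\label{lem:exchange}
Every ranking $\sigma$ satisfies $\sum_{j=1}^mT_j(c_j)\le\SC(\sigma^*)$.
\end{lemma}

\begin{proof}
Fix a voter $v$, and let
\[
\Psi_j:=\sum_{k=j}^m w_{vk}\max\{d(v,c_k^*),\,d(v,\pi^j_k)\}.
\]
Then $\Psi_1=\sum_kw_{vk}\,d(v,c_k^*)$ and $\Psi_{m+1}=0$.

In passing from $\Psi_j$ to $\Psi_{j+1}$, the term $w_{vj}S_{vj}$ disappears. If
$c_j=b_j$, nothing else changes. Otherwise, $c_j$ occupies some position $k>j$
in $\pi^j$ and is replaced there by $b_j$. This raises the term of position $k$
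by at most
\[
w_{vk}\bigl(d(v,b_j)-d(v,c_j)\bigr)^+\le w_{vj}\bigl(S_{vj}-d(v,c_j)\bigr)^+,
\]
where we used $w_{vk}\le w_{vj}$. In both cases,
\[
\Psi_j-\Psi_{j+1}\ge w_{vj}S_{vj}-w_{vj}\bigl(S_{vj}-d(v,c_j)\bigr)^+
=w_{vj}\min\{d(v,c_j),\,S_{vj}\}.
\]
The lemma follows by summing over $j$ and then over $v$.
\end{proof}

\subsection{General Weighted Recursion}

For a social choice function $f$ and rational weights, \emph{Weighted Recursive
$f$} fills position $j$ by running $f$ on $A_j$ with a number of copies of each
voter $v$ proportional to $w_{vj}$.

\begin{theorem}\label{thm:generic}
If $f$ is deterministic or randomized and has distortion at most $\beta$, then
Weighted Recursive $f$ has distortion at most $\beta+2$.
\end{theorem}

\begin{proof}
Condition on $c_1,\dots,c_{j-1}$. Let $x=c_j^*$ and
$\mu=\min_{a\in A_j}d(x,a)$, and define offsets $y_a=d(x,a)-\mu$ on $A_j$. If
$a\succeq_v a'$, the triangle inequality gives
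\begin{equation}\label{eq:inv}
d(x,a)-d(x,a')\le2d(v,x)+d(v,a)-d(v,a')\le2d(v,x).
\end{equation}
Hence $\inv_v\le2d(v,x)$, and Lemma~\ref{lem:biased} yields
$\sum_vw_{vj}\E[\lo_v(c_j)]\le(\beta-1)\SC_j(x)$.

Whenever $c\succeq_v a$, we have $d(v,c)\le d(v,a)\le d(v,x)+\mu+y_a$. Also,
$\mu\le d(v,x)+d(v,\tp_j(v))$. Therefore
\[
d(v,c_j)\le2d(v,x)+\lo_v(c_j)+d(v,\tp_j(v)).
\]
Since $c_j$ and $b_j$ are both available, the last term is at most
$\min\{d(v,c_j),S_{vj}\}$. Thus
\[
\E[\SC_j(c_j)]\le(\beta+1)\SC_j(c_j^*)+\E[T_j(c_j)].
\]
Remove the conditioning, sum over $j$, and apply Lemma~\ref{lem:exchange}.
\end{proof}

\citet{KAM26} show that being $\beta$-approximate at every position, in the true
metric, cannot certify a bound below $2\beta$. Theorem~\ref{thm:generic} avoids
this barrier because Lemma~\ref{lem:biased} uses the guarantee of $f$ on other
consistent metrics. To get below $3$, however, we need a specific rule.

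\subsection{Recursive \stable}

Set
\[
\lambda=0.575,\qquad t_0=0.775,\qquad
\kappa=\tfrac{495}{344}\in(1.4,\,1.44),\qquad K=\tfrac{890}{387}<2.3,
\]
and define
\[
\varphi(t)=
\begin{cases}
0, & 0\le t\le\lambda,\\
\kappa\,(t-\lambda)^2, & \lambda\le t\le t_0,\\
\lambda-K(1-t), & t_0\le t\le1,
\end{cases}
\qquad\qquad
g(t)=t-\lambda+\varphi(t).
\]
Both formulas for $\varphi(t_0)$ give $99/1720<0.06$, and the slope at $t_0$
increases from $0.4\kappa$ to $K$. So $\varphi$ is continuous, non-decreasing
and convex. Since $\varphi(0)=0$ and $\varphi(1)=\lambda$, convexity gives
\begin{equation}\label{eq:chord}
0\le\varphi(t)\le\lambda t\qquad\text{for all }t\in[0,1].
\end{equation}
Write $\Phi(t)=\int_0^t\varphi$. Then
$\Phi(1)=\frac{\kappa}{375}+\frac{9}{80}\bigl(\frac{\kappa}{25}+\lambda\bigr)
=\frac3{40}=\lambda-\frac12$. Hence $g$ is strictly increasing, with
$\int_0^1g=0$ and $g(1)=1$.

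\emph{Recursive \stable} fills position $j$ by drawing $c_j$ from a $g$-stable
lottery on $A_j$ with voter masses $w_{vj}$. Any such lottery may be used, and
one exists by Lemma~\ref{lem:exist}.

The first lemma contains all the numerical work.

\begin{lemma}\label{lem:analytic}
Let $0<e<1$ and $q:=-\frac1e\int_0^eg$. Then $q>0$, and for all
$0\le\ell\le e\le h\le1$,
\begin{equation}\label{eq:analytic}
\ell+\frac1q\left(\int_0^\ell g+\int_{h-e+\ell}^h g\right)
\le\varphi(h)-\varphi(\ell).
\end{equation}
\end{lemma}

\begin{proof}
We have $q>0$ because $g$ is strictly increasing with integral zero. Explicitly,
$q=\lambda-e/2-\Phi(e)/e$. Put $\alpha=e-\ell$ and $\delta=h-e$, and let
\[
R:=\int_\ell^e\bigl(\varphi(t+\delta)-\varphi(t)\bigr)\,dt
=\int_0^\delta\bigl(\varphi(e+t)-\varphi(\ell+t)\bigr)\,dt .
\]
The two integrals in~\eqref{eq:analytic} add up to $-qe+\alpha\delta+R$. So
\eqref{eq:analytic} is equivalent to
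\begin{equation}\label{eq:goal}
\alpha(\delta-q)+R\le q\bigl(\varphi(h)-\varphi(\ell)\bigr).
\end{equation}

\emph{Case 1: $\delta\le q$.}
The second formula for $R$ gives $R\le\delta(\varphi(h)-\varphi(\ell))$, and
\eqref{eq:goal} follows.

\emph{Case 2: $\delta>q$ and $h\le t_0$.}
Here $\Phi(e)/e\le\varphi(t_0)<0.06$, so
$0.775\ge h>e+q>\lambda+e/2-0.06$. This forces $e<0.52<\lambda$. Thus
$\varphi(\ell)=0$ and $q=\lambda-e/2$. With $s=h-\lambda$, we have
$\delta-q=s-e/2>0$, so $0<s\le0.2$. Since $\alpha\le e$ and
$R\le\Phi(h)=\kappa s^3/3$, it suffices to show
$e(s-e/2)+\kappa s^3/3\le(\lambda-e/2)\kappa s^2$, that is,
\[
e\Bigl(s+\frac{\kappa s^2}{2}\Bigr)-\frac{e^2}{2}
\le\kappa s^2\Bigl(\lambda-\frac s3\Bigr).
\]
Maximizing over $e$ bounds the left side by
$\frac12s^2(1+\kappa s/2)^2\le\frac12(1.144)^2s^2<0.7s^2$. The right side is at
least $1.4\cdot0.5\,s^2=0.7s^2$.

\emph{Case 3: $\delta>q$ and $h=1$.}
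Now the two integrals in~\eqref{eq:analytic} add up to
$-\int_\ell^{\ell+\delta}g$, so the claim becomes
\[
q\,g(\ell)\le\int_\ell^{\ell+\delta}g .
\]
If $\ell\ge\lambda$, then $g(\ell)\ge0$ and the integral is at least
$\delta g(\ell)\ge q\,g(\ell)$. If $\ell<\lambda$, then $g(\ell)=\ell-\lambda$
and the integral is at least $\delta(\ell-\lambda)+\delta^2/2$. It is therefore
enough to prove
\begin{equation}\label{eq:onevar}
\lambda(\delta-q)\le\delta^2/2,\qquad\text{where }\delta=1-e .
\end{equation}
Suppose first that $e\le t_0$, and put $s=e-\lambda\le0.2$. Expanding gives
\[
\frac{\delta^2}{2}-\lambda(\delta-q)
=\frac{s^2}{2}-0.1375\,s+0.01125-\frac{\lambda\,\Phi(e)}{e}.
\]
For $s\le0$, this is positive because $\Phi(e)=0$. For $s>0$, we have
$s/e\le8/31$, so $\lambda\Phi(e)/e=\lambda\kappa s^3/(3e)\le0.072\,s^2$. The
expression is then at least $0.428\,s^2-0.1375\,s+0.01125$. This quadratic is
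positive, since $0.1375^2<0.019<4\cdot0.428\cdot0.01125$.

Suppose next that $e\ge t_0$. On $[e,1]$, the function $g$ is affine with slope
$1+K<3.3$, and $g(1)=1$. Hence $eq=\int_e^1g\ge\delta-1.65\,\delta^2$, which
gives $\delta-q\le0.65\,\delta^2/e$. Now \eqref{eq:onevar} follows from
$0.575\cdot0.65/0.775<1/2$.

\emph{Case 4: $t_0<h<1$.}
Fix $\ell$ and $e$, and let $h$ range over $[\max\{e,t_0\},1]$. The right side
of~\eqref{eq:goal} is affine in $h$. The left side is convex in $h$, by the
first formula for $R$ and the convexity of $\varphi$. Cases 1--3 prove
\eqref{eq:goal} at both endpoints, so it holds on the whole interval.
\end{proof}

We now strengthen the usual single-winner guarantee. Compared with
Lemma~\ref{lem:biased}, a voter contributes less to the right side when the drawn
candidate, and everything she prefers to it, has a small offset.

\begin{lemma}\label{lem:offset}
Let $\pv$ be $g$-stable on $A$ with masses $w_v$. Every offset vector on $A$
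satisfies
\[
\sum_{v\in V}w_v\,\E_{c\sim\pv}\bigl[\lo_v(c)\bigr]
\le\lambda\sum_{v\in V}w_v\,\E_{c\sim\pv}\bigl[\min\{\inv_v,\hi_v(c)\}\bigr].
\]
\end{lemma}

\begin{proof}
For $t\ge0$, let $J=\{a\in A:y_a>t\}$ and $e=p_J$, and define
\[
\ell_v(t)=\Pr_{c\sim\pv}[\lo_v(c)>t],\qquad
h_v(t)=\Pr_{c\sim\pv}[\hi_v(c)>t].
\]
By~\eqref{eq:lohi}, $\ell_v(t)\le e\le h_v(t)$ and
$h_v(t+\inv_v)\le\ell_v(t)$. We claim that, for every $t\ge0$,
\begin{equation}\label{eq:level}
\sum_vw_v\,\ell_v(t)
\le\sum_vw_v\bigl(\varphi(h_v(t))-\varphi(\ell_v(t))\bigr).
\end{equation}
We omit the argument $t$ while proving this. If $e=0$, then all $\ell_v$ are
zero and the claim is immediate.

Suppose that $0<e<1$. Each of the sets $\{c:\lo_v(c)>t\}$ and
$\{c:\hi_v(c)>t\}$ is a bottom segment of the order of $v$. So on her rank line,
the intervals of $J$ cover $[0,\ell_v]$ and are contained in $[0,h_v]$. Their
total length is $e$. Since $g$ is increasing, its integral over these intervals
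is at most
\[
I_v:=\int_0^{\ell_v}g+\int_{h_v-e+\ell_v}^{h_v}g .
\]
By~\eqref{eq:zero} and stability,
\[
\sum_vw_vI_v\ge\sum_{a\in J}p_aG_a(\pv)=-\sum_{a\in A\setminus J}p_aG_a(\pv)\ge0 .
\]
Lemma~\ref{lem:analytic} gives
$\ell_v+I_v/q\le\varphi(h_v)-\varphi(\ell_v)$, with the same $q>0$ for all
voters. Multiplying by $w_v$ and summing proves~\eqref{eq:level}.

Suppose that $e=1$, so that every $h_v$ equals $1$. Take $b\in A$ with $y_b=0$.
Then $b\notin J$, so $p_b=0$. Voter $v$ ranks every $c$ with $\lo_v(c)>t$ below
$b$, so $\ell_v\le L_v(b)$. Hence $\sum_vw_v\,g(\ell_v)\le G_b(\pv)\le0$. This
is \eqref{eq:level}, because
$g(\ell_v)=\ell_v-\bigl(\varphi(1)-\varphi(\ell_v)\bigr)$.

Finally, integrate~\eqref{eq:level} over $t\ge0$; all integrands vanish for
large $t$. On the left, $\int_0^\infty\ell_v(t)\,dt=\E[\lo_v(c)]$. On the right,
\begin{align*}
\int_0^\infty\bigl(\varphi(h_v(t))-\varphi(\ell_v(t))\bigr)\,dt
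&\le\int_0^\infty\bigl(\varphi(h_v(t))-\varphi(h_v(t+\inv_v))\bigr)\,dt\\
&=\int_0^{\inv_v}\varphi(h_v(t))\,dt\\
&\le\lambda\int_0^{\inv_v}h_v(t)\,dt
=\lambda\,\E\bigl[\min\{\inv_v,\hi_v(c)\}\bigr],
\end{align*}
where the last inequality is~\eqref{eq:chord}.
\end{proof}

The next lemma expresses this guarantee in terms of capped costs. It holds
whether or not $c_j^*$ is still available.

\begin{lemma}\label{lem:round}
Conditioned on any $c_1,\dots,c_{j-1}$, Recursive \stable{} satisfies
\[
\E[\SC_j(c_j)]\le\lambda\,\SC_j(c_j^*)+(1+\lambda)\,\E[T_j(c_j)].
\]
\end{lemma}

\begin{proof}
The conditioning fixes $A_j$, the stand-in $b_j$, and the caps $S_{vj}$. Let
$x=c_j^*$, and define offsets on $A_j$ by
\[
y_{b_j}=0,\qquad y_a=d(x,a)\quad\text{for }a\ne b_j .
\]
Fix a voter $v$ and a candidate $c\in A_j$. Every $a\in A_j$ satisfies
\begin{equation}\label{eq:sandwich}
d(v,a)-S_{vj}\le y_a\le d(v,x)+d(v,a).
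\end{equation}
For $a\ne b_j$, this follows from the triangle inequality and
$d(v,x)\le S_{vj}$. For $a=b_j$, it follows from $d(v,b_j)\le S_{vj}$.

The lower bound in~\eqref{eq:sandwich} gives
$\lo_v(c)\ge(d(v,c)-S_{vj})^+$. Equivalently,
\begin{equation}\label{eq:lower}
d(v,c)\le\min\{d(v,c),S_{vj}\}+\lo_v(c).
\end{equation}
The upper bound gives $\hi_v(c)\le d(v,x)+d(v,c)$. Subtracting the two bounds
shows that, whenever $a\succeq_v a'$,
\[
y_a-y_{a'}\le d(v,x)+S_{vj}+d(v,a)-d(v,a')\le d(v,x)+S_{vj}.
\]
Hence $\inv_v\le d(v,x)+S_{vj}$, and so
\begin{equation}\label{eq:upper}
\min\{\inv_v,\hi_v(c)\}\le d(v,x)+\min\{d(v,c),S_{vj}\}.
\end{equation}
Applying \eqref{eq:lower}, then Lemma~\ref{lem:offset} with masses $w_{vj}$, and
then \eqref{eq:upper}, we get
\[
\E[\SC_j(c_j)]
\le\E[T_j(c_j)]+\sum_vw_{vj}\E[\lo_v(c_j)]
\le\E[T_j(c_j)]+\lambda\bigl(\SC_j(x)+\E[T_j(c_j)]\bigr).\qedhere
\]
\end{proof}

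\begin{theorem}\label{thm:main}
Under known monotone weights, Recursive \stable{} has distortion at most $2.15$.
Every randomized social welfare function has distortion at least $2.1126$.
\end{theorem}

\begin{proof}
Take expectations in Lemma~\ref{lem:round} and sum over the positions.
Lemma~\ref{lem:exchange} holds for every realized ranking, so
\[
\E[\SC(\sigma)]
\le\lambda\,\SC(\sigma^*)+(1+\lambda)\,\E\Bigl[\sum_{j=1}^mT_j(c_j)\Bigr]
\le(1+2\lambda)\,\SC(\sigma^*)=2.15\,\SC(\sigma^*).
\]
For the lower bound, give every voter the weights $(1,0,\dots,0)$. The first
position then defines a randomized social choice function with the same cost
ratio. \citet{CR22} prove that every such function has distortion at least
$2.1126$ in the worst case over all numbers of candidates.
\end{proof}

\subsection{Weighted Recursive \copeland}

At position $j$, form a tournament on $A_j$ with an edge from $a$ to $b$ when
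the voters who prefer $a$ to $b$ hold more than half of the mass
$\sum_vw_{vj}$. Ties are oriented arbitrarily. \emph{Weighted Recursive
\copeland} selects a vertex of maximum out-degree.

The following inequality appears inside the proof of the edge lemma of
\citet{KAM26}, whose statement omits the positive part. We repeat their argument
because the positive part is what we need.

\begin{lemma}\label{lem:edge}
For every edge $(a,b)$ of the tournament at position $j$ and every $x\in C$,
\[
\sum_{v\in V}w_{vj}\bigl(d(v,a)-d(v,b)\bigr)^+\le2\,\SC_j(x).
\]
\end{lemma}

\begin{proof}
Let $D(v)=d(v,a)-d(v,b)$ and $U=\{v:D(v)>0\}$. All voters in $U$ prefer $b$ to
$a$, so the mass of $U$ is at most that of $V\setminus U$. For $v\in U$ and
$u\notin U$,
\[
D(v)\le D(v)-D(u)\le2d(u,v)\le2d(v,x)+2d(u,x).
\]
Average over $u\notin U$ in proportion to $w_{uj}$, multiply by $w_{vj}$, and
sum over $v\in U$. On the right, each $d(v,x)$ receives coefficient $2w_{vj}$
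and each $d(u,x)$ receives coefficient at most $2w_{uj}$.
\end{proof}

\begin{theorem}\label{thm:copeland}
Weighted Recursive \copeland{} has distortion exactly $5$.
\end{theorem}

\begin{proof}
A vertex of maximum out-degree in a tournament reaches every vertex by a path
with at most two edges. Apply Lemma~\ref{lem:edge} with $x=c_j^*$ along such a
path from $c_j$ to the stand-in $b_j$. Since $S_{vj}\ge d(v,b_j)$ and the
positive part is subadditive,
\[
\SC_j(c_j)-T_j(c_j)
\le\sum_vw_{vj}\bigl(d(v,c_j)-d(v,b_j)\bigr)^+\le4\,\SC_j(c_j^*).
\]
Summing over $j$ and using Lemma~\ref{lem:exchange} gives
$\SC(\sigma)\le5\,\SC(\sigma^*)$. The weights $(1,0,\dots,0)$ give the matching
lower bound, because single-winner \copeland{} has distortion $5$
\citep{ABEPS18}.
\end{proof}

\section{Identical Weights}

Suppose now that all voters share an unknown vector
$1=w_1\ge\dots\ge w_m=1-r$. \emph{Recursive $f$} fills position $j$ by running
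$f$ on $A_j$ with unweighted voters. \citet{KAM26} prove an upper bound of
$1+(\beta-1)r$ for this rule. They also prove that, for each $r\in[0,1]$, every
deterministic social welfare function has distortion at least $(4-r)/(4-3r)$ on
some instance with range $r$. We show that their lower bound is tight.

\begin{theorem}\label{thm:identical}
If a deterministic $f$ has distortion at most $\beta$, then under identical
weights with range $r$, Recursive $f$ has distortion at most
\[
1+\frac{(\beta-1)\,r}{1+\beta(1-r)} .
\]
In particular, Recursive \textsc{PluralityVeto} attains the optimal
deterministic distortion $(4-r)/(4-3r)$ for every $r$.
\end{theorem}

\begin{proof}
If $r=0$, all rankings have the same cost, so assume $r>0$. Let
$X=\sum_{c\in C}\SC(c)$. For a ranking $\pi$ and $k<m$, put
$H_k(\pi)=(1-r)X+r\sum_{j\le k}\SC(\pi_j)$. Then
\[
\SC(\pi)=\sum_{k=1}^{m-1}\frac{w_k-w_{k+1}}{r}\,H_k(\pi),
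\]
so it suffices to compare $H_k(\sigma)$ with $H_k(\sigma^*)$ for each $k$, where
$\sigma$ is the output and $\sigma^*$ is optimal.

Let $P$ be the total cost of the candidates among the first $k$ of $\sigma$ but
not of $\sigma^*$. Let $Q$ be the total cost of those among the first $k$ of
$\sigma^*$ but not of $\sigma$. These two sets are disjoint and have equal size.
Every member of the second was available when any member of the first was
chosen. Hence $P\le\beta Q$ and $X\ge P+Q$. We obtain
\[
H_k(\sigma)-H_k(\sigma^*)=r(P-Q),\qquad H_k(\sigma^*)\ge(1-r)P+Q .
\]
It remains to check that
$(P-Q)\bigl(1+\beta(1-r)\bigr)\le(\beta-1)\bigl((1-r)P+Q\bigr)$. This rearranges
to $(2-r)P\le(2-r)\beta Q$, which holds. The last claim follows because
\textsc{PluralityVeto} has distortion $3$ \citep{KK22}.
\end{proof}

\section{Conclusion}

With known monotone weights, the optimal randomized distortion of social welfare
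functions lies between $2.1126$ and $2.15$. Producing a full ranking therefore
adds less than $0.04$ to the optimal single-winner distortion.

The main remaining question is whether it adds anything at all. Our proof
reduces one direction of attack to a single-winner problem. Lemma~\ref{lem:round}
uses the lottery only through Lemma~\ref{lem:offset}, so any rule that satisfies
the latter with a constant $\lambda'$ gives rankings of distortion
$1+2\lambda'$. We do not know whether the rule of \citet{Cai26}, or an optimal
single-winner rule, satisfies this stronger inequality with its own constant. It
would also be interesting to know how much of the additive loss of $2$ in
Theorem~\ref{thm:generic} is necessary.

\end{document}
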